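\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\su}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title{Haar positive sets without closed Haar positive subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of an abelian Polish group is \emph{Haar null} if it lies in a Borel set all of whose translates are null for some fixed Borel probability measure. Otherwise it is \emph{Haar positive}. Complements of Haar null sets are called \emph{prevalent}.

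Elekes, Po\'or and Vidny\'anszky considered the question whether every analytic Haar positive set has a closed Haar positive subset, and proved that this is so in $\Z^\om$. We show that the answer is negative in every infinite-dimensional separable Banach space, already for a $G_\delta$ set. No other Borel class can take the place of the closed sets: for each $1\le\xi<\om_1$ there is a prevalent Borel set whose $\bP^0_\xi$ subsets are all Haar null. There is also an analytic Haar positive set whose Borel subsets are all Haar null.

In the opposite direction, we extend the theorem on $\Z^\om$ to all nuclear Fr\'echet spaces and to all closed subgroups of countable products of locally compact abelian Polish groups.
\end{abstract}

\section{Introduction}

In this paper $G$ always denotes an abelian Polish group, written additively, and $d$ is a complete invariant metric on it. The example to keep in mind is a separable Banach space. Unless $G$ is locally compact it carries no Haar measure, but Christensen \cite{Chr} found that one can still speak of sets of Haar measure zero. Hunt, Sauer and Yorke \cite{HSY} later arrived at the same notion.

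\begin{definition}
A set $A\su G$ is \emph{Haar null} if for some Borel set $B\supset A$ and some Borel probability measure $\mu$, called a \emph{witness}, all translates of $B$ are $\mu$-null. If $B$ is merely universally measurable, we say that $A$ is \emph{generalised Haar null}. A set is \emph{Haar positive} if it is not Haar null, and \emph{prevalent} if its complement is Haar null.
\end{definition}

The Haar null sets form a $\sigma$-ideal, which for locally compact $G$ is the null ideal of Haar measure. For their role in Banach space theory see \cite[Chapter 6]{BL}, and for a survey see \cite{EN}.

Haar measure is regular from the outside and from the inside, and one would like to know how much of this survives without local compactness. Outer regularity does not. Elekes and Vidny\'anszky \cite{EV}, solving a problem of Mycielski, found in every non-locally compact $G$ a Borel Haar null set with no $G_\delta$ Haar null superset. As for inner regularity, compact subsets of such groups are Haar null, so the right sets to look for are the closed ones.

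\begin{question}\label{q:main}
\textbf{\textup{[Elekes, Po\'or, Vidny\'anszky \cite{EPV}]}}
Does every Borel, or even every analytic, Haar positive subset of a Polish group contain a closed Haar positive set?
\end{question}

The main theorem of \cite{EPV} says that in $\Z^\om$ the answer is yes, for all analytic sets. To our knowledge no counterexample was known in any group, and the question was not decided in any infinite-dimensional Banach space.

Our first aim is to settle it.

\begin{theorem}\label{t:Gdelta}
Every infinite-dimensional separable Banach space contains a Haar positive $G_\delta$ set all of whose closed subsets are Haar null.
\end{theorem}

The class $G_\delta$ is the lowest possible, since one of the closed pieces of a Haar positive $F_\sigma$ set must be Haar positive. If we allow the example to be more complex, we can make it prevalent and rule out any given Borel class.

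\begin{theorem}\label{t:Borel}
Let $1\le\xi<\om_1$. Every infinite-dimensional separable Banach space contains a prevalent Borel set all of whose $\bP^0_\xi$ subsets are Haar null.
\end{theorem}

A single analytic set rules out all Borel classes at once.

\begin{theorem}\label{t:analytic}
Every infinite-dimensional separable Banach space contains a Haar positive analytic set, with generalised Haar null complement, all of whose Borel subsets are Haar null.
\end{theorem}

Passing to complements, we see that in Banach spaces the hulls studied in \cite{EV} can be forced to be not just Haar positive but prevalent. By \cite{EPV} this cannot happen in $\Z^\om$.

\begin{corollary}
In every infinite-dimensional separable Banach space there is, for each $1\le\xi<\om_1$, a Borel Haar null set all of whose $\bP^0_\xi$ supersets are prevalent. There is also a coanalytic generalised Haar null set all of whose Borel supersets are prevalent.
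\end{corollary}

The proofs rest on the diagonal argument of \cite{EV}: list the sets of a given class by a universal set, and use uniformisation to pick points from each of them. One must then make sure that the chosen points form a small set. In \cite{EV} this is done by giving different codes disjoint regions of the group. That does not work here, because a Haar positive set may simply avoid the region given to its code. Our regions have to be prevalent, so they cannot be disjoint. The new ingredient is Proposition \ref{p:regions}, which provides continuum many prevalent sets such that each point belongs to only countably many of them. This is enough to run the diagonal argument.

\medskip

Our second aim is to find a reason for the different behaviour of $\Z^\om$. Write $\nu_g$ for the translate of a measure $\nu$ by $g$.

\begin{definition}
A Borel probability measure $\nu$ on $G$ is \emph{continuous along} a set $K\su G$ if the total variation $\|\nu_g-\nu\|$ tends to $0$ as $g\to0$ within $K$.
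\end{definition}

\begin{theorem}\label{t:positive}
Suppose that along each compact subset of $G$ some Borel probability measure is continuous. Then every analytic Haar positive subset of $G$ contains a closed Haar positive set.

The assumption holds in nuclear Fr\'echet spaces, and in closed subgroups of countable products of locally compact abelian Polish groups.
\end{theorem}

So the answer to Question \ref{q:main} is positive in $\R^\om$, in $C^\infty[0,1]$ and in all non-archimedean abelian Polish groups, while it is negative in each of the spaces $C^k[0,1]$, $k<\infty$.

\section{Notation and preliminary facts}

Our reference for descriptive set theory is \cite{Kec}. The symbols $\bP^0_\xi$, $\bD^1_1$ and $\bP^1_1$ denote the $\xi$th multiplicative Borel class, the Borel sets and the coanalytic sets. Sections are indicated by subscripts, so that $U_{x,y}=\{t:(x,y,t)\in U\}$. We write $\mathcal P(Z)$ and $\mathcal K(Z)$ for the Polish spaces of Borel probability measures on, and of compact subsets of, a Polish space $Z$. Lebesgue measure is $\lambda$. All vector spaces are regarded as real.

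For an infinite $M\su\om$, let $[M]^\om$ be the set of its infinite subsets. We identify $a\in[M]^\om$ with its increasing enumeration $(a(n))_{n\in\om}$. This makes $[M]^\om$ a closed subset of $\om^\om$.

We use Dvoretzky's theorem \cite{Dvo} in the following form: for every $N$, every infinite-dimensional Banach space contains vectors $f_1,\dots,f_N$ such that
\begin{equation}\label{e:dvo}
\tfrac12\Big(\sum c_i^2\Big)^{1/2}\le\Big\|\sum c_if_i\Big\|\le\Big(\sum c_i^2\Big)^{1/2}
\quad\text{for all } c\in\R^N.
\end{equation}
In Section \ref{s:positive} we also use Solecki's theorem \cite{Sol96} that analytic generalised Haar null subsets of $G$ are Haar null.

\begin{lemma}\label{l:fubini}
Let $Y$ be an abelian Polish group and let $S\su Y\times\R$ be universally measurable.
\begin{enumerate}
\item If $N\su Y$ is Haar null, then so is $N\times\R$.
\item If $\lambda(S_y)=0$ for all $y$, then $S$ is generalised Haar null. If $S$ is moreover Borel, then it is Haar null.
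\item If $\lambda(S_y)>0$ for all $y$, then $S$ is Haar positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, place a witness for $N$ on $Y\times\{0\}$. For 2, use Lebesgue measure on $\{0\}\times[0,1]$. For 3, let $\mu\in\mathcal P(Y\times\R)$. Fubini's theorem gives
\[
\int_\R\mu(S-(0,t))\,dt=\int\lambda(S_y)\,d\mu(y,u)>0,
\]
so some translate of $S$ has positive $\mu$-measure.
\end{proof}

\section{The two ingredients}

\subsection{A graph that meets all large sections}

From now on $(\Gamma,\Lambda)$ is either the pair $(\bD^1_1,\bP^0_\xi)$, where $1\le\xi<\om_1$, or the pair $(\bP^1_1,\bD^1_1)$. The next statement is the thick graph construction of \cite[Section 3.1]{EV}, in the form in which we need it.

\begin{proposition}\label{p:graph}
Let $Y$ be a Polish space. There is a partial function $h\colon2^\om\times Y\to\R$ with $\graph(h)\in\Gamma$ that has the following property. For every $F\su Y\times\R$ in $\Lambda$ there is an $x\in2^\om$ such that, whenever $\lambda(F_y)>0$, the value $h(x,y)$ is defined and belongs to $F_y$.
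\end{proposition}

\begin{proof}
By \cite[22.3, 26.1]{Kec} there is a set $U\su2^\om\times Y\times\R$ in $\Gamma$ such that each $\Lambda$ subset of $Y\times\R$ is of the form $U_x$. If $\Gamma=\bP^1_1$, let $h$ be a uniformisation of $U$ over $2^\om\times Y$ with coanalytic graph \cite[36.14]{Kec}. If $\Gamma=\bD^1_1$, then
\[
U'=\{(x,y,t)\in U:\lambda(U_{x,y})>0\}
\]
is Borel by \cite[17.25]{Kec}. Its nonempty sections $U'_{x,y}$ have positive measure, so it has a Borel uniformisation $h$ by \cite[18.6]{Kec}. (Both results are applied to a probability measure equivalent to $\lambda$.) In either case, any $x$ with $U_x=F$ works.
\end{proof}

\subsection{Prevalent sets that hardly overlap}

We now show that from each vector of a Banach space one can read off a countable list of reals, in such a way that any given real is on the list of the prevalent vector.

\begin{proposition}\label{p:regions}
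Let $Y$ be an infinite-dimensional separable Banach space. There are closed sets $D_k\su Y$ and continuous maps $\psi_k\colon D_k\to2^\om$, $k\in\om$, such that for every $x\in2^\om$ the $F_\sigma$ set
\[
R_x=\bigcup_{k\in\om}\psi_k^{-1}(\{x\})
\]
is prevalent in $Y$.
\end{proposition}

We shall write $x$ along a branch of a tree whose nodes are coordinates in $Y$. A translation can disturb only a limited number of the nodes on each level. So if we pad $x$ with random digits, the branch eventually stays away from the disturbed nodes. Random padding against noise that is fixed in advance is a familiar device in coding theory.

Let $\Sigma=\{0,1\}\times\{0,1,\dots,7\}$. The coordinates come from the following lemma, which combines Dvoretzky's theorem with Mazur's method of constructing basic sequences.

\begin{lemma}\label{l:system}
There are $v_s\in Y$ and $f_s\in Y^*$, indexed by the nonempty sequences $s\in\Sigma^{<\om}$, such that
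\begin{enumerate}
\item $\|v_s\|\le7$, $f_s(v_s)=1$, and $f_s(v_t)=0$ for $s\ne t$;
\item $\sum_{s\in\Sigma^n}f_s(y)^2\le\|y\|^2$ for all $n\ge1$ and $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the vectors and functionals on the levels below $n$ have been chosen, and let $E\su Y^*$ be the span of these functionals. As $E$ is finite-dimensional, there is a nonempty finite subset $D$ of the unit ball of $Y$ with $\max_{y\in D}|e(y)|\ge\|e\|/2$ for all $e\in E$. The functionals that vanish on $D$ and on all the earlier vectors form an infinite-dimensional closed subspace of $Y^*$. Choose in it $f_s$, $s\in\Sigma^n$, satisfying \eqref{e:dvo}. The upper estimate in \eqref{e:dvo}, applied with $c_s=f_s(y)$, gives 2.

Let $e\in E$ and $f=\sum_{s\in\Sigma^n}c_sf_s$. Since $f$ vanishes on $D$, we have $\|e\|\le2\|e+f\|$. Hence $\|f\|\le3\|e+f\|$, and so $|c_s|\le6\|e+f\|$ for each $s$. Therefore $e+f\mapsto c_s$ is a well-defined functional of norm at most $6$ on a finite-dimensional subspace of $Y^*$. By Helly's lemma it is the evaluation at some $v_s\in Y$ with $\|v_s\|\le7$. These vectors satisfy 1.
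\end{proof}

\begin{proof}[Proof of Proposition \ref{p:regions}]
Call two distinct elements of $\Sigma^n$ \emph{siblings} if they differ only in the last entry. We say that $y\in Y$ \emph{selects} $t\in\Sigma^n$, where $n\ge1$, if
\[
2^nf_t(y)\ge\tfrac23
\quad\text{and}\quad
2^nf_{t'}(y)\le\tfrac13\text{ for every sibling $t'$ of $t$}.
\]
This is a closed condition on $y$, and no $y$ selects two siblings. For $s\in\Sigma^{<\om}$ consider the closed set
\[
P_s=\{(y,b)\in Y\times\Sigma^\om: b\text{ extends }s,\text{ and $y$ selects $b|n$ for all }n>|s|\}.
\]
For each $y$ there is at most one $b$ with $(y,b)\in P_s$. Since $\Sigma^\om$ is compact, $P_s$ is the graph of a continuous map defined on a closed set $D_s\su Y$. For $(y,b)\in P_s$ let $\psi_s(y)\in2^\om$ be the sequence of the first coordinates of the entries of $b$. These countably many maps, enumerated in any order, are our $\psi_k$.

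Fix $x\in2^\om$. Let $r_0,r_1,\dots$ be independent and uniformly distributed in $\{0,\dots,7\}$, and put
\[
b=(x(i),r_i)_{i\in\om},\qquad w=\sum_{n\ge1}2^{-n}v_{b|n}.
\]
The random vector $w$ is a continuous function of $(r_i)$. Its distribution is a witness for $Y\sm R_x$ provided that, for every $z\in Y$, we have $z+w\in R_x$ almost surely.

So fix $z$, and call $t\in\Sigma^n$ \emph{disturbed} if $2^n|f_t(z)|>1/3$. By part 2 of Lemma \ref{l:system}, at most $9\cdot4^n\|z\|^2$ elements of $\Sigma^n$ are disturbed. The sequence $b|(n-1)$ takes any given value with probability at most $8^{-(n-1)}$. Hence the probability that $b|n$ or one of its siblings is disturbed is at most
\[
9\cdot4^n\|z\|^2\cdot8^{-(n-1)}=72\|z\|^22^{-n}.
\]
By the Borel--Cantelli lemma, almost surely there is an $m$ such that this happens for no $n>m$. By part 1 of Lemma \ref{l:system}, for $t\in\Sigma^n$ we have
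\[
2^nf_t(z+w)=
\begin{cases}
2^nf_t(z)+1&\text{if }t=b|n,\\
2^nf_t(z)&\text{otherwise.}
\end{cases}
\]
Thus $z+w$ selects $b|n$ for all $n>m$. This means that $(z+w,b)\in P_{b|m}$, and so $\psi_{b|m}(z+w)=x$.
\end{proof}

\section{Building the examples}

Let $X$ be an infinite-dimensional separable Banach space. Choosing a closed hyperplane $Y$, we identify $X$ with $Y\times\R$. Let $D_k$, $\psi_k$ and $R_x$ be given by Proposition \ref{p:regions} for $Y$. Theorems \ref{t:Borel} and \ref{t:analytic} both follow from the next statement.

\begin{theorem}\label{t:technical}
There is a set $Z\su Y\times\R$ in $\Gamma$ such that every section $Z_y$ is countable and $Z$ meets every Haar positive set in $\Lambda$.
\end{theorem}

\begin{proof}
Take $h$ from Proposition \ref{p:graph} and put
\[
Z=\bigcup_{k\in\om}\{(y,t)\in D_k\times\R:(\psi_k(y),y,t)\in\graph(h)\}.
\]
The $k$th set in the union is the preimage of $\graph(h)$ under a continuous map with closed domain, and it has at most one point above each $y$. So $Z\in\Gamma$, and its sections are countable.

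Suppose that $F\in\Lambda$ is disjoint from $Z$, and let $x$ be given for $F$ by Proposition \ref{p:graph}. Let $y\in R_x$, say $\psi_k(y)=x$. If $\lambda(F_y)$ were positive, then $(y,h(x,y))$ would lie in both $F$ and $Z$. Hence all sections of the Borel set $F\cap(R_x\times\R)$ are null, and this set is Haar null by part 2 of Lemma \ref{l:fubini}. The rest of $F$ lies in $(Y\sm R_x)\times\R$, which is Haar null by part 1. Therefore $F$ is Haar null.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:Borel} and \ref{t:analytic}]
Let $B=X\sm Z$. All subsets of $B$ that belong to $\Lambda$ are Haar null. If $\Gamma=\bD^1_1$, then $B$ is Borel, and it is prevalent by part 2 of Lemma \ref{l:fubini}. If $\Gamma=\bP^1_1$, then $B$ is analytic, its complement is generalised Haar null by part 2, and $B$ is Haar positive by part 3.
\end{proof}

The uniformisation theorem gives no control over the Borel class of $Z$. As in Nagy's refinement \cite{Nag} of \cite{EV}, the remedy is to make an explicit choice. To get down to $G_\delta$ we remove a short initial segment of each section instead of a single point.

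\begin{proof}[Proof of Theorem \ref{t:Gdelta}]
Let $U\su2^\om\times Y\times[0,1]$ be a closed set that is universal for the closed subsets of $Y\times[0,1]$. Since $U$ is closed, Fatou's lemma shows that
\[
\theta(x,y,t)=\lambda(U_{x,y}\cap[0,t])
\]
is upper semicontinuous. Therefore
\[
Z_k=\{(y,t)\in D_k\times[0,1]:(\psi_k(y),y,t)\in U,\ \theta(\psi_k(y),y,t)<2^{-k-2}\}
\]
is a relatively open subset of a closed set, and hence $F_\sigma$. So
\[
B=(Y\times[0,1])\sm\bigcup_{k\in\om}Z_k
\]
is $G_\delta$.

Let $C\su[0,1]$ be compact and nonempty, and let $\varepsilon>0$. The set $\{t\in C:\lambda(C\cap[0,t])<\varepsilon\}$ contains $\min C$. It is the union of a nondecreasing sequence of sets $C\cap[0,t]$ of measure less than $\varepsilon$, so its measure is at most $\varepsilon$. It follows that $\lambda((Z_k)_y)\le2^{-k-2}$, and thus $\lambda(B_y)\ge1/2$, for all $y$. By part 3 of Lemma \ref{l:fubini}, $B$ is Haar positive.

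Now let $F\su B$ be closed in $X$, say $F=U_x$. If $\psi_k(y)=x$ and $F_y\neq\emptyset$, then $(y,\min F_y)\in F\cap Z_k$, which is impossible. Hence $F\su(Y\sm R_x)\times\R$, and $F$ is Haar null.
\end{proof}

\begin{remark}\label{r:frechet}
The three theorems hold in every separable Fr\'echet space $X$ that admits a continuous linear map $q$ onto an infinite-dimensional Banach space, for example in $C(\R)$. Let $E$ be a closed hyperplane of that Banach space and let $Y=q^{-1}(E)$. Then $X\cong Y\times\R$, and we only need Proposition \ref{p:regions} for $Y$. To obtain it, compose the maps $\psi_k$ of $E$ with $q$. Preimages of prevalent sets are prevalent: if $\mu$ is a witness for a Borel set $N\su E$ and $\sigma\colon E\to Y$ is a Borel right inverse of $q$, then $\sigma_*\mu(q^{-1}(N)+y)=\mu(N+q(y))=0$ for all $y\in Y$.
\end{remark}

\section{Groups in which the answer is positive}\label{s:positive}

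We turn to Theorem \ref{t:positive}. The link between Haar null sets and domination in $\om^\om$ is due to Solecki \cite{Sol01}, and it also underlies the proof for $\Z^\om$ in \cite{EPV}. We combine it with the following standard consequence of the Ramsey property of analytic sets.

\begin{lemma}\label{l:ramsey}
Let $W$ be a Polish space and let $S\su[\om]^\om\times W$ be a Borel set with $S_a\ne\emptyset$ for all $a$. Then there are an infinite $M\su\om$ and a continuous $u\colon[M]^\om\to W$ whose graph lies in $S$.
\end{lemma}

\begin{proof}
By the Jankov--von Neumann theorem \cite[18.1]{Kec}, $S$ has a uniformisation $u$ that is measurable for the $\sigma$-algebra generated by the analytic sets. Let $(O_j)$ be a base of $W$. By the theorems of Silver and Ellentuck \cite[19.14, 29.8]{Kec}, each $u^{-1}(O_j)$ is completely Ramsey.

We choose infinite sets $N_0\supset N_1\supset\cdots$ with strictly increasing minima $m_j$. At step $j$ we use the Ramsey property finitely many times to arrange that, for each $s\su\{m_0,\dots,m_{j-1}\}$, the set $\{s\cup c:c\in[N_j]^\om\}$ is contained in $u^{-1}(O_j)$ or disjoint from it. Let $M=\{m_j:j\in\om\}$. For $a\in[M]^\om$, whether $u(a)\in O_j$ depends only on $a\cap\{m_0,\dots,m_{j-1}\}$. So $u$ is continuous on $[M]^\om$.
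\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t:positive}]
If $G$ is locally compact, the statement is the inner regularity of Haar measure. So assume that it is not. Then no ball is totally bounded, and we can fix $0<\delta_n\le2^{-n}$ such that the ball of radius $2^{-n}$ around $0$ contains an infinite set with mutual distances at least $2\delta_n$. Fix also nonempty finite sets $Q_0\su Q_1\su\cdots$ with dense union. For $a\in[\om]^\om$ and $m\ge1$ put
\begin{align*}
K_a&=\{g\in G:d(g,Q_{a(n)})\le\delta_n\text{ for all }n\},\\
H_{a,m}&=\{g\in G:d(g,Q_{a(n)})\ge\delta_n\text{ for all }n\ge m\}.
\end{align*}
The sets $K_a$ are compact, and for any infinite $M$ each compact subset of $G$ lies in $K_a$ for some $a\in[M]^\om$. The sets $H_{a,m}$ are closed and increase with $m$. The first claim is a version of an argument of Solecki \cite{Sol01}.

\begin{claim}\label{c:prev}
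For every $a$ the set $\bigcup_mH_{a,m}$ is prevalent.
\end{claim}

In the ball of radius $2^{-n}$ around $0$ take $2^n|Q_{a(n)}|$ points with mutual distances at least $2\delta_n$. Let $w_n$ be uniformly distributed on them, independently for different $n$, and let $w=\sum_nw_n$. Fix $z\in G$. Given the $w_i$ with $i\ne n$, each point of $Q_{a(n)}$ is at distance less than $\delta_n$ from $z+w$ for at most one value of $w_n$. So the event $d(z+w,Q_{a(n)})<\delta_n$ has probability at most $2^{-n}$, and the claim follows from the Borel--Cantelli lemma.

\medskip

Let $A\su G$ be analytic and Haar positive, and let $\varphi\colon\om^\om\to A$ be a continuous surjection. Let $S$ be the set of all $(a,m,\nu,L)$ with $a\in[\om]^\om$, $m\ge1$, $\nu\in\mathcal P(G)$ and $L\in\mathcal K(\om^\om)$ such that
\begin{itemize}
\item[(i)] $\varphi(L)\su H_{a,m}$;
\item[(ii)] $\nu(\varphi(L)+g'-g)\ge1/m$ whenever $g,g'\in K_a$ and $d(g,g')\le1/m$.
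\end{itemize}

\begin{claim}
The set $S$ is Borel, and $S_a\ne\emptyset$ for all $a$.
\end{claim}

Condition (i) is closed. The map $(\nu,C)\mapsto\nu(C)$ is upper semicontinuous on $\mathcal P(G)\times\mathcal K(G)$. Hence the tuples $(a,m,\nu,L,g,g')$ that violate (ii) form a Borel set whose sections in the variables $(g,g')$ are $\sigma$-compact. Its projection is Borel by the Arsenin--Kunugui theorem \cite[18.18]{Kec}. So $S$ is Borel.

Given $a$, let $\nu$ be continuous along $K_a-K_a$. The analytic set $A\cap\bigcup_mH_{a,m}$ is Haar positive by Claim \ref{c:prev}, so by Solecki's theorem it is not generalised Haar null. Replacing $\nu$ by a translate, we may therefore assume that $\nu(A\cap H_{a,m})>0$ for some $m$. Transfer the restriction of $\nu$ to this set to $\varphi^{-1}(H_{a,m})$ by a universally measurable right inverse of $\varphi$. The resulting measure is tight, so there is a compact $L\su\varphi^{-1}(H_{a,m})$ with $\nu(\varphi(L))>0$. Now (i) holds, and it continues to hold when $m$ is increased. Since
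\[
\nu(\varphi(L)+g'-g)\ge\nu(\varphi(L))-\|\nu_{g-g'}-\nu\|,
\]
condition (ii) also holds for large $m$. This proves the claim.

\medskip

Lemma \ref{l:ramsey} gives an infinite $M$ and a continuous map $a\mapsto(m_a,\nu_a,L_a)\in S_a$ on $[M]^\om$. Put $C_a=\varphi(L_a)$ and
\[
F_m=\bigcup\{C_a:a\in[M]^\om,\ m_a=m\}\su A.
\]

\begin{claim}
Each $F_m$ is closed.
\end{claim}

Let $g_j\in C_{a_j}$, where $m_{a_j}=m$, and suppose that $g_j\to g$. Fix $n\ge m$. As the sequence $(g_j)$ is relatively compact, there is a $k$ with $d(g_j,Q_k)<\delta_n$ for all $j$. By (i), $a_j(n)<k$ for all $j$. Since the $a_j$ are increasing, they are also bounded in the coordinates $n<m$. So a subsequence of $(a_j)$ converges to some $a\in[M]^\om$. By continuity $m_a=m$, and $C_{a_j}\to C_a$ along this subsequence. Hence $g\in C_a\su F_m$, as claimed.

\medskip

It remains to show that some $F_m$ is Haar positive. Let $\mu\in\mathcal P(G)$. Choose $a\in[M]^\om$ with $\mu(K_a)>0$, and then $g'\in K_a$ such that $K'=\{g\in K_a:d(g,g')\le1/m_a\}$ has positive $\mu$-measure. By Fubini's theorem and (ii),
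\[
\int\mu(C_a+g'-z)\,d\nu_a(z)=\int\nu_a(C_a+g'-g)\,d\mu(g)\ge\frac{\mu(K')}{m_a}>0.
\]
So some translate of $C_a$ has positive $\mu$-measure. Since $\mu$ was arbitrary, $\bigcup_mF_m$ is Haar positive, and therefore so is one of the $F_m$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{t:positive}]
Let first $G=\prod_nG_n$, where the $G_n$ are locally compact. Let $K\su G$ be compact, with projections $K_n$. Locally compact abelian groups have Reiter's property, so there are probability densities $p_n\in L^1(G_n)$ with $\|p_n(\cdot-g)-p_n\|_1\le2^{-n}$ for all $g\in K_n$. The product $\nu$ of the corresponding measures satisfies
\[
\|\nu_g-\nu\|\le\sum_n\|p_n(\cdot-g(n))-p_n\|_1.
\]
Translation is continuous in $L^1$, so by dominated convergence $\nu$ is continuous along $K$.

Next let $H$ be a closed subgroup of such a product $G$, and let $K\su H$ be compact. There is a Borel map $s\colon G\to G$ that is constant on the cosets of $H$ and satisfies $s(g)\in g+H$ \cite[12.17]{Kec}. The map $r(g)=g-s(g)$ takes values in $H$ and commutes with the translations by elements of $H$. So if $\nu$ is continuous along $K$, then so is $r_*\nu\in\mathcal P(H)$.

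Finally, let $G$ be a nuclear Fr\'echet space. Its topology is given by Hilbertian seminorms $q_0\le q_1\le\cdots$ such that each identity map $(G,q_{k+1})\to(G,q_k)$ is Hilbert--Schmidt. Given a nonempty compact $K$, choose $c_k>0$ with $\sum_kc_k\max_Kq_k^2<\infty$. Then
\[
H=\Big\{g\in G:|g|^2=\sum_kc_kq_k(g)^2<\infty\Big\}
\]
is a separable Hilbert space containing $K$, and $|g|\to0$ as $g\to0$ within $K$. Let $(e_i)$ be an orthonormal basis of $H$. The inclusion of $H$ into $(G,q_{k+1})$ is bounded, so $\sum_iq_k(e_i)^2<\infty$ for each $k$. Hence, for independent standard Gaussian variables $\gamma_i$, the series $\sum_i\gamma_ie_i$ converges in $G$ almost surely. Let $\nu$ be its distribution. Translating $\nu$ by $g\in H$ amounts to shifting $(\gamma_i)$ by a vector of $\ell^2$-norm $|g|$. By rotation invariance, $\|\nu_g-\nu\|$ is at most the total variation of the difference of the normal laws $N(|g|,1)$ and $N(0,1)$, which is at most $|g|$. So $\nu$ is continuous along $K$.
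\end{proof}

\section{Questions}

Our results decide Question \ref{q:main} in all separable Banach spaces, but they do not classify the groups in which the answer is positive. Already among Fr\'echet spaces there is a gap between Theorem \ref{t:positive} and Remark \ref{r:frechet}.

\begin{question}
Suppose that $G$ has an analytic Haar positive subset with no closed Haar positive subset. Does the conclusion of Proposition \ref{p:regions} hold in $G$?
\end{question}

In a non-abelian group a witness has to annihilate all two-sided translates, and neither of our arguments applies as it stands.

\begin{question}
What is the answer to Question \ref{q:main} in the symmetric group $S_\infty$, and in the group of homeomorphisms of $[0,1]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL} Y. Benyamini, J. Lindenstrauss, \textit{Geometric Nonlinear Functional Analysis, Vol.~1}, Colloquium Publications 48, Amer. Math. Soc., Providence, 2000.

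\bibitem{Chr} J. P. R. Christensen, On sets of Haar measure zero in abelian Polish groups, \textit{Israel J. Math.} \textbf{13} (1972), 255--260.

\bibitem{Dvo} A. Dvoretzky, Some results on convex bodies and Banach spaces, \textit{Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, 1961, 123--160.

\bibitem{EN} M. Elekes, D. Nagy, Haar null and Haar meager sets: a survey and new results, \textit{Bull. Lond. Math. Soc.} \textbf{52} (2020), 561--619.

\bibitem{EPV} M. Elekes, M. Po\'or, Z. Vidny\'anszky, Haar-positive closed subsets of Haar-positive analytic sets, arXiv:2003.06854.

\bibitem{EV} M. Elekes, Z. Vidny\'anszky, Haar null sets without $G_\delta$ hulls, \textit{Israel J. Math.} \textbf{209} (2015), 199--214.

\bibitem{HSY} B. Hunt, T. Sauer, J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \textit{Bull. Amer. Math. Soc.} \textbf{27} (1992), 217--238.

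\bibitem{Kec} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Nag} D. Nagy, Low-complexity Haar null sets without $G_\delta$ hulls in $\Z^\om$, \textit{Fund. Math.} \textbf{246} (2019), 275--287.

\bibitem{Sol96} S. Solecki, On Haar null sets, \textit{Fund. Math.} \textbf{149} (1996), 205--210.

\bibitem{Sol01} S. Solecki, Haar null and non-dominating sets, \textit{Fund. Math.} \textbf{170} (2001), 197--217.

\end{thebibliography}

\end{document}
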